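\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chs}{chs}

\begin{document}

\title{A short proof of the resonance expansion for quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
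Higuchi, Morioka and Segawa expanded the time evolution of a finitely perturbed quantum walk on $\Z$ in generalized resonant states. We give a short proof of their theorem and of the facts that its statement presupposes: the meromorphic continuation of the resolvent, the independence of the resonances from the cut-off, and the existence of outgoing Jordan chains. The only tools are the geometric series and the Jordan normal form. The same argument gives the exact number of non-zero resonances and the optimal range of validity of the expansion.
\end{abstract}

\maketitle

\section{Introduction}
A wave caught in a leaky trap dies out as a superposition of damped oscillations, and resonances are the complex numbers that record the frequencies and the damping rates (see \cite{DyZw}). For a quantum walk on $\Z$ with finitely many non-trivial coins, Higuchi, Morioka and Segawa \cite[Theorem~1]{HMS} showed that this picture is exact. After a finite time, the state agrees on a growing interval with a finite sum of generalized resonant states. In this note we derive their theorem from the definitions by linear algebra. We show the idea on an example, state the results, and compare the argument with earlier ones in Subsection~\ref{sec:background}.

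\subsection{Motivating example}
Write $\varphi^L$ and $\varphi^R$ for the two entries of a map $\varphi:\Z\to\C^2$. Given unitary $2\times2$ matrices $C(x)=(c_{jk}(x))$, $x\in\Z$, called coins, the walk is the operator $U=SC$, where
\[
(C\varphi)(x)=C(x)\varphi(x),\qquad
(S\varphi)^L(x)=\varphi^L(x+1),\qquad
(S\varphi)^R(x)=\varphi^R(x-1).
\]
It is a bijection of the space $\cH_{\rm loc}$ of all maps $\Z\to\C^2$, and it is unitary on $\cH=l^2(\Z;\C^2)$. Let $e_x^L,e_x^R$ $(x\in\Z)$ be the standard basis of $\cH$.

Take $\rho,\tau>0$ with $\rho^2+\tau^2=1$. Let $C(0)=C(1)=\left(\begin{smallmatrix}\tau&\rho\\-\rho&\tau\end{smallmatrix}\right)$, and let every other coin be the identity $I_2$. The state $v=e_0^L+ie_1^R$ satisfies
\[
(U-\lambda)v=\eta,\qquad \lambda=i\rho,\quad \eta=\tau(e_{-1}^L+ie_2^R).
\]
So $v$ is an eigenvector up to an error $\eta$, and this error runs off to infinity: $U^n\eta=\tau(e_{-1-n}^L+ie_{2+n}^R)$. Although $|\lambda|<1$, the geometric series in
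\[
\varphi=v+\sum_{n\ge0}\lambda^{-n-1}U^n\eta
\]
makes sense, because each site is met by at most one term. It cancels the error, and $U\varphi=\lambda\varphi$. The difference $\varphi-v$ runs off to infinity as well, so $U^nv=\lambda^n\varphi$ on $[-n,n+1]$. This is the resonance expansion of $U^nv$. The general proof follows the same steps.

\subsection{Resonances and the resonance expansion}
We keep the hypothesis of \cite{HMS}.
\begin{assumption}
Only finitely many coins differ from $I_2$, and no coin has a zero on its diagonal.
\end{assumption}

Let $\chs(C-I_2)$ be the convex hull of $\{x;\,C(x)\ne I_2\}$. We call a bounded interval $J\subset\R$ \emph{admissible} if it contains an integer and $C(x)$ is diagonal for every integer $x\notin J$. The second condition holds in particular when $J\supset\chs(C-I_2)$. We write $\one_J$ for multiplication by the indicator function of $J$, and $|J|_\Z$ for the number of integers in $J$. The cut-off resolvent is
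\[
R_J(\lambda)=\one_J(U-\lambda)^{-1}\one_J\qquad(|\lambda|>1).
\]
The next definition, taken from \cite{HMS}, is justified by part (1) of Theorem~\ref{thm:main}.

\begin{definition}
Let $J$ be admissible. The poles of the meromorphic continuation of $R_J$ to $\C$ are the \emph{resonances}, and they form the set $\Res(U)$. For $\lambda\in\C$, put
\[
V_J(\lambda)=\Ran\oint_\lambda R_J(\mu)\,d\mu,
\]
the contour being a small circle around $\lambda$. The \emph{multiplicity} of a resonance $\lambda\ne0$ is $m(\lambda)=\dim V_J(\lambda)$.
\end{definition}

A map $\varphi\in\cH_{\rm loc}$ is \emph{outgoing} if $\varphi^L$ vanishes near $+\infty$ and $\varphi^R$ vanishes near $-\infty$. Its \emph{incoming support} $\supp^\flat\varphi$ consists of the integers $x$ with $\inf\supp\varphi^R\le x\le\sup\supp\varphi^L$. Finally, $\cN_r(A)$ is the set of real numbers at distance at most $r$ from $A$.

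\begin{theorem}[Higuchi--Morioka--Segawa]\label{thm:main}
Let $U$ satisfy the Assumption.
\begin{enumerate}
\item For every admissible $J$, $R_J$ extends meromorphically to $\C$. The set $\Res(U)$ is finite and contains $0$. Neither this set nor the multiplicities of the non-zero resonances depend on $J$.

\item For every resonance $\lambda\neq0$ there are outgoing maps $\varphi_{\lambda,1},\dots,\varphi_{\lambda,m(\lambda)}$ with $\varphi_{\lambda,1}\ne0$ and
\[
(U-\lambda)\varphi_{\lambda,k}=\varphi_{\lambda,k-1}\qquad(1\le k\le m(\lambda),\ \varphi_{\lambda,0}:=0).
\]
Any such chain satisfies $\cN_1(\supp^\flat\varphi_{\lambda,k})\subset J$ for every admissible $J$.

\item Fix such chains. If $J$ is admissible and $\psi\in\cH$ is supported in $J$, there are unique $c_{\lambda,k}\in\C$ and $\varphi_0\in V_J(0)$ with
\begin{equation}\label{eq:sum}
\psi=\one_J\sum_{\lambda\in\Res(U)\setminus\{0\}}\sum_{k=1}^{m(\lambda)}c_{\lambda,k}\varphi_{\lambda,k}+\varphi_0.
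\end{equation}
For every $n>2|J|_\Z$ and every integer $x\in\cN_{n-1-2|J|_\Z}(J)$,
\begin{equation}\label{eq:time}
U^n\psi(x)=\sum_{\lambda\in\Res(U)\setminus\{0\}}\lambda^n\sum_{k=1}^{m(\lambda)}c_{\lambda,k}\sum_{l=0}^{k-1}\binom nl\lambda^{-l}\varphi_{\lambda,k-l}(x).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) is \cite[Theorem~1]{HMS}, and parts (1) and (2) are the facts on which its statement rests. The intervals allowed there contain $\chs(C-I_2)\cup\supp\psi$. They are admissible unless they contain no integer, in which case $\psi=0$ and there is nothing to prove. The arXiv version of \cite{HMS}, whose numbering we use, prints the last index in \eqref{eq:time} as $k-1$. The intended index $k-l$ appears in Proposition~2.4 there.
\end{remark}

\subsection{Number of resonances and range of validity}
Applied to the smallest admissible interval, the proof gives a little more. We set $\binom nl=0$ for $l>n$.

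\begin{corollary}\label{cor:sharp}
Suppose that some coin is not diagonal, and let $a$ and $b$ be the first and the last site with such a coin.
\begin{enumerate}
\item Counted with multiplicity, there are exactly $2(b-a)$ non-zero resonances.
\item Let $r\ge0$ be an integer, and let $\psi\in\cH_{\rm loc}$ satisfy $\psi^R(x)=0$ for $x<a-r$ and $\psi^L(x)=0$ for $x>b+r$. Then there are $c_{\lambda,k}$ such that \eqref{eq:time} holds whenever
\[
n>r\quad\text{and}\quad a-(n-r)<x<b+(n-r).
\]
For compactly supported $\psi$, these are the coefficients in \eqref{eq:sum}.
\end{enumerate}
\end{corollary}

Part (1) turns the upper bound of \cite[Proposition~2.3]{HMS} into an exact count. The range in part (2) is that of \cite[Theorem~3.1]{HMS0}, except that diagonal coins are now disregarded. It is optimal in the sense of Remark~\ref{rem:optimal}.

\subsection{Background and related works}\label{sec:background}
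The proof in \cite{HMS} is modeled on the theory for Schr\"odinger operators. It estimates the free resolvent and continues $R_J$ by a factorization of the resolvent equation and the analytic Fredholm theorem. It then characterizes the continued resolvent by an outgoing condition, and extracts Jordan chains from its Laurent coefficients. With this in hand, it identifies $R_J$ with the resolvent of the matrix $K=\one_JU\one_J$ (Lemma~2.6 there) and expands $\psi$ in generalized eigenvectors of $K$.

The earlier preprint \cite{HMS0} of the same authors is more elementary and is the closest to this note. It defines resonances through the scattering matrix, which it continues by means of transfer matrices, Jost solutions and Wronskians. It extends the Jordan chains of $K$ to $\Z$ by a recursion in both the site and the position in the chain. It then splits the initial state into three parts and evolves them separately. The link with the resolvent is a further argument, placed in an appendix.

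Later works treat other graphs. In \cite{HiMo,HIMSY}, resonances are defined by complex distortion, again with the analytic Fredholm theorem. In \cite{Hi}, the multiplicity is defined as the dimension of the space called $G(\lambda)$ below and is related to a truncated matrix. The expansions in \cite{Hi,HIMSY} concern the scattering matrix. The truncated matrix and its generalized eigenspaces were already used in \cite{HiSe}.

Thus the matrix $K$, its Jordan decomposition, and the statements of Propositions~\ref{prop:resolvent} and~\ref{prop:states} come from these papers. The spaces $\cO_r$ below appear in \cite{HMS0}, and Lemma~\ref{lem:flow} is a variant of \cite[Lemma~2.5]{HMS}. That a wave which has left never returns, so that the compressed evolution is a semigroup, is the starting point of Lax and Phillips \cite{LP}; see also Sarason \cite{Sa}.

What this note contributes is a shorter route between these statements, in two steps. First, we prove $R_J(\lambda)=(K-\lambda)^{-1}\one_J$ at the outset for $|\lambda|>1$, where it takes one line. The formula then provides the continuation. Second, we invert $U-\lambda$, for every $\lambda\ne0$, on the maps that have already left $J$. This identifies $V_J(\lambda)$ with a space that does not refer to $J$, and so gives the resonant states of all orders and the invariance of the multiplicities together. No Fredholm theory, free resolvent, transfer matrix or scattering matrix is needed.

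\subsection{Plan of the paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and uses no result from the works cited above. Corollary~\ref{cor:sharp} is proved in Section~\ref{sec:sharp}.

\section{Proof of the resonance expansion}\label{sec:proof}
Fix an admissible $J$, with smallest integer $a$ and largest integer $b$. The space $\cH_J=\one_J\cH$ has dimension $d=2|J|_\Z$. Let $K:\cH_J\to\cH_J$ be given by $Kv=\one_JUv$.

\subsection{Continuation of the resolvent}

\begin{proposition}\label{prop:resolvent}
For $|\lambda|>1$ we have $R_J(\lambda)=(K-\lambda)^{-1}\one_J$. Hence $R_J$ extends to a rational function whose poles are the eigenvalues of $K$, and $V_J(\lambda)=\ker(K-\lambda)^d$ for all $\lambda\in\C$. One of the poles is $0$.
\end{proposition}

For the proof we record how $U$ moves supports. Define
\begin{align*}
\cO_r&=\{\varphi\in\cH_{\rm loc};\ \varphi^L(x)=0\text{ for }x>b+r,\ \ \varphi^R(x)=0\text{ for }x<a-r\}&&(r\ge-1),\\
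\cD_r&=\{\varphi\in\cH_{\rm loc};\ \varphi^L(x)=0\text{ for }x\ge a-r,\ \ \varphi^R(x)=0\text{ for }x\le b+r\}&&(r\ge0).
\end{align*}
The spaces $\cO_r$ increase with the integer $r$, their union is the space of outgoing maps, and $\cH_J\subset\cO_0$. The space $\cD_r$ consists of the elements of $\cO_0$ that vanish on $[a-r,b+r]$. In words, a map in $\cO_0$ has no part still heading for $J$, and a map in $\cD_0$ has left $J$ altogether.

\begin{lemma}\label{lem:flow}
For $r\ge0$ we have $U\cO_r=\cO_{r-1}$ and $U\cD_r=\cD_{r+1}$. Moreover, for every polynomial $p$,
\begin{equation}\label{eq:intertwine}
\one_J\,p(U)\varphi=p(K)\one_J\varphi\qquad(\varphi\in\cO_0).
\end{equation}
\end{lemma}

\begin{proof}
The coins outside $J$ are diagonal, so $C$ and $C^{-1}$ preserve $\cO_r$ and $\cD_r$ for $r\ge0$. By its definition, $S$ maps $\cO_r$ onto $\cO_{r-1}$ and $\cD_r$ onto $\cD_{r+1}$. This proves the first claim.

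If $\varphi\in\cO_0$, then $\varphi-\one_J\varphi\in\cD_0$, so $U(\varphi-\one_J\varphi)$ vanishes on $J$. That is, $\one_JU\varphi=K\one_J\varphi$. Since $U\cO_0\subset\cO_0$, this identity can be iterated, and \eqref{eq:intertwine} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
We have $\|K\|\le\|U\|=1$. For $|\lambda|>1$, \eqref{eq:intertwine} therefore gives
\[
R_J(\lambda)=-\sum_{n\ge0}\lambda^{-n-1}\one_JU^n\one_J=-\sum_{n\ge0}\lambda^{-n-1}K^n\one_J=(K-\lambda)^{-1}\one_J.
\]
The space $\cH_J$ is the direct sum of the generalized eigenspaces $\ker(K-\mu)^d$, and on each of them $(K-\lambda)^{-1}=-\sum_{j=0}^{d-1}(\lambda-\mu)^{-j-1}(K-\mu)^j$. So the poles are the eigenvalues $\mu$, and the residue at $\mu$ has range $\ker(K-\mu)^d$. Finally, $(Kv)^R(a)=(Cv)^R(a-1)=0$ for all $v\in\cH_J$. Thus $K$ is not onto, and $0$ is an eigenvalue.
\end{proof}

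\subsection{Resonant states}
For $\lambda\ne0$, put
\[
G(\lambda)=\{\varphi\in\cH_{\rm loc};\ \varphi\text{ is outgoing and }(U-\lambda)^k\varphi=0\text{ for some }k\ge1\}.
\]
This space is invariant under $U$, and its definition does not involve $J$.

\begin{proposition}\label{prop:states}
Let $\lambda\ne0$.
\begin{enumerate}
\item We have $G(\lambda)\subset\cO_{-1}$, and $\one_J$ maps $G(\lambda)$ bijectively onto $V_J(\lambda)$.
\item The kernel of $U-\lambda$ in $G(\lambda)$ has dimension at most one.
\end{enumerate}
\end{proposition}

Here we use the geometric series a second time, now site by site.

\begin{lemma}\label{lem:inverse}
For every $\lambda\ne0$, the operator $U-\lambda$ is a bijection of $\cD_0$ onto itself.
\end{lemma}

\begin{proof}
Let $\eta\in\cD_0$. Since $U^n\eta\in\cD_n\subset\cD_0$ vanishes on $[a-n,b+n]$, the series
\[
T\eta=-\sum_{n\ge0}\lambda^{-n-1}U^n\eta
\]
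is a finite sum at each site and defines an element of $\cD_0$. We may apply $U$ term by term, because $(U\varphi)(x)$ involves only $\varphi(x\pm1)$. The sums telescope to $(U-\lambda)T\eta=T(U-\lambda)\eta=\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:states}]
(1) Let $\varphi\in G(\lambda)$. As $\lambda\neq0$, expanding $(U-\lambda)^k\varphi=0$ writes $\varphi$ as a linear combination of $U\varphi,\dots,U^k\varphi$. By Lemma~\ref{lem:flow}, $\varphi\in\cO_r$ with $r\ge0$ then implies $\varphi\in\cO_{r-1}$. Since $\varphi$ lies in some $\cO_r$, it lies in $\cO_{-1}$. Now \eqref{eq:intertwine} gives $(K-\lambda)^k\one_J\varphi=0$, so $\one_J\varphi\in V_J(\lambda)$.

If $\one_J\varphi=0$, then $\varphi\in\cD_0$, and $\varphi=0$ by Lemma~\ref{lem:inverse}. This proves injectivity.

If $v\in V_J(\lambda)$, then $(U-\lambda)^dv$ belongs to $\cO_0$ and vanishes on $J$ by \eqref{eq:intertwine}, so it belongs to $\cD_0$. By Lemma~\ref{lem:inverse}, it equals $(U-\lambda)^d\eta$ for some $\eta\in\cD_0$. Then $v-\eta\in G(\lambda)$ and $\one_J(v-\eta)=v$. This proves surjectivity.

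(2) Let $\varphi\in G(\lambda)$ satisfy $U\varphi=\lambda\varphi$ and $\varphi^L(a)=0$. It suffices to show that $\varphi=0$. Since $\varphi\in\cO_{-1}$, we have $\varphi(a)=0$. Suppose that $\varphi(x)=0$. Then $\lambda\varphi^R(x+1)=(C\varphi)^R(x)=0$, and therefore
\[
0=\lambda\varphi^L(x)=(C\varphi)^L(x+1)=c_{11}(x+1)\varphi^L(x+1).
\]
As $c_{11}(x+1)\ne0$, we get $\varphi(x+1)=0$. By induction $\one_J\varphi=0$, and $\varphi=0$ by (1).
\end{proof}

\subsection{Resonance expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:resolvent}, $R_J$ is rational, $0$ is a pole, and $\lambda$ is a pole exactly when $V_J(\lambda)\ne\{0\}$. For $\lambda\ne0$, Proposition~\ref{prop:states} gives $\dim V_J(\lambda)=\dim G(\lambda)$, which does not depend on $J$.

(2) On the $m(\lambda)$-dimensional space $G(\lambda)$, the operator $U-\lambda$ is nilpotent with a one-dimensional kernel. It thus has a single Jordan block, which provides the chain. Conversely, any chain as in the statement is linearly independent, hence a basis of $G(\lambda)$. From $G(\lambda)\subset\cO_{-1}$ we get $\supp^\flat\varphi_{\lambda,k}\subset[a+1,b-1]$.

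(3) We have $\cH_J=\bigoplus_{\lambda\in\Res(U)}V_J(\lambda)$, and for $\lambda\ne0$ the vectors $\one_J\varphi_{\lambda,k}$ form a basis of $V_J(\lambda)$. This gives \eqref{eq:sum} and its uniqueness.

Put $\Phi=\sum_{\lambda,k}c_{\lambda,k}\varphi_{\lambda,k}$. Then $\psi-\Phi\in\cO_0$, and \eqref{eq:intertwine} gives $\one_JU^d(\psi-\Phi)=K^d\varphi_0=0$. Hence $U^d(\psi-\Phi)\in\cD_0$, and by Lemma~\ref{lem:flow},
\[
U^n(\psi-\Phi)\in\cD_{n-d}\qquad(n\ge d).
\]
So $U^n\psi=U^n\Phi$ on $[a-(n-d),\,b+(n-d)]$. For $n>d$ this interval contains $\cN_{n-1-d}(J)$, because $J\subset[a-1,b+1]$. Finally, the binomial theorem for $U^n=(\lambda+(U-\lambda))^n$ gives
\[
U^n\varphi_{\lambda,k}=\sum_{l=0}^{k-1}\binom nl\lambda^{n-l}\varphi_{\lambda,k-l}\qquad(n\ge0).
\]
Thus $U^n\Phi(x)$ is the right-hand side of \eqref{eq:time}.
\end{proof}

\section{Proof of the count and of the range of validity}\label{sec:sharp}
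We now take for $J$ the admissible interval $[a,b]$ of Corollary~\ref{cor:sharp}. Put $G=\bigoplus_{\lambda\ne0}G(\lambda)$. By Proposition~\ref{prop:states}, $\one_J$ maps $G$ bijectively onto $\bigoplus_{\lambda\ne0}V_J(\lambda)$. Since $U$ is injective and $G$ is finite-dimensional and invariant, $U$ is a bijection of $G$.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
(1) For $v\in\cH_J$, the equation $Kv=0$ says that all entries of $Cv$ vanish, except possibly $(Cv)^L(a)$ and $(Cv)^R(b)$. So $\dim\ker K=2$.

Let $v\in\ker K\cap\Ran K$. From $v\in\Ran K$ we get $v^R(a)=v^L(b)=0$, which means $v=0$ if $a=b$. If $a<b$, then $v$ vanishes strictly between $a$ and $b$, and
\[
0=(Cv)^R(a)=c_{21}(a)v^L(a),\qquad 0=(Cv)^L(b)=c_{12}(b)v^R(b).
\]
Both off-diagonal entries of a non-diagonal unitary $2\times2$ matrix are non-zero, so again $v=0$. Hence $\ker K^2=\ker K$. It follows that $V_J(0)=\ker K$ and $\Ran K=\bigoplus_{\lambda\ne0}V_J(\lambda)$. The last space has dimension $d-2=2(b-a)$.

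(2) We have $\psi\in\cO_r$, so $U^r\psi\in\cO_0$ and $\one_JU^{r+1}\psi=K\one_JU^r\psi\in\Ran K$. Hence there is $\Phi=\sum c_{\lambda,k}\varphi_{\lambda,k}\in G$ with $\one_JU^{r+1}\Phi=\one_JU^{r+1}\psi$. Then $U^{r+1}(\psi-\Phi)\in\cD_0$, and so $U^n(\psi-\Phi)\in\cD_{n-r-1}$ for $n>r$. This is \eqref{eq:time} in the stated range.

If $\psi$ has compact support, let $\Phi'\in G$ be the double sum in \eqref{eq:sum}, for any admissible interval containing $\supp\psi$. For large $n$, both $U^n\Phi$ and $U^n\Phi'$ agree with $U^n\psi$ on $[a,b]$. As $\one_JU^n$ is injective on $G$, we get $\Phi=\Phi'$.
\end{proof}

\begin{remark}\label{rem:optimal}
For $\psi=e^R_{a-r}$ and any $n\ge r$, no choice of coefficients makes \eqref{eq:time} true on the whole closed interval $[a-(n-r),b+(n-r)]$. Otherwise $U^n(\psi-\Phi)\in\cD_{n-r}=U^{n-r}\cD_0$ for some $\Phi\in G$, and so $U^r\psi=U^r\Phi$ on $[a,b]$. But $U^r\psi$ is a non-zero multiple of $e_a^R$, whereas $(U^r\Phi)^R(a)=0$ because $G\subset\cO_{-1}$.
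\end{remark}

\end{document}
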